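# Dynamic programming for the TSP in small space via log-products

Claude

*Autonomous unpublished manuscript*

**Abstract.** The traveling salesman problem (TSP) on $n$ cities can be solved in time about $2^n$ with exponential space, and in time about $4^n$ with polynomial space. We determine how the time of pure dynamic programming algorithms, that is, straight-line $(\min,+)$ programs, depends on their space. First, we extend the log-product bound of Cseresnyes and Seiwert from expressions to programs with few registers. It follows that subexponential space forces time $4^{n-o(n)}$, even for the symmetric TSP. The previous lower bound was about $2^n$. Second, we give a new deterministic algorithm that matches our bound. With space $2^{\varepsilon n}$ and small $\varepsilon$, the optimal time is $2^{(2-\Theta(\varepsilon\log(1/\varepsilon)))n}$. The fastest earlier algorithms known to us take time $2^{(2-\Theta(\varepsilon))n}$.

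## 1. Introduction

The dynamic program of Bellman [6] and of Held and Karp [13] solves the TSP in time and space $2^n n^{O(1)}$. The divide-and-conquer method of Gurevich and Shelah [12] (see also [7]) needs only polynomial space, but takes time $4^n n^{O(\log n)}$. Woeginger [24] asked whether time $2^n n^{O(1)}$ is possible in polynomial space. For arbitrary weights, not even time $(4-\delta)^n$ is known to us.

Both algorithms are *pure*: they apply a fixed sequence of minimizations and additions to the weights. In this paper we settle the question for all pure algorithms. We also find the optimal trade-off between their time $T$ and space $S$, up to a constant factor in $\log(4^n/T)$.

### 1.1. Related work

**Trade-offs.** Switching from divide-and-conquer to dynamic programming on small subproblems gives $ST=4^{n+o(n)}$ for $S\approx 2^{n/2^i}$. Koivisto and Parviainen [18] lowered the product to $3.93^n$ in a range of large $S$ by running the dynamic program on the ideals of partial orders. Recent work replaces partial orders by general set systems and lowers the product further [1, 9, 2].¹ These algorithms are pure, and they reach small space by placing divide-and-conquer on top. Their time is at least $4^{n-o(n)}/S^3$ (see Remark 2).

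**Subtraction.** Inclusion–exclusion gives time $2^n n^{O(1)}$ in polynomial space when the weights are small integers [16, 19]. This approach is not pure, and its time grows polynomially with the magnitude of the weights.

**Circuits and formulas.** Jerrum and Snir [15] proved that $(\min,+)$ circuits for the directed TSP need size $2^{n}n^{\Theta(1)}$. For formulas, bounds of the form $4^{n-o(n)}$ go back to Shamir and Snir's work on the permanent [22]. Molina Lovett and Shallit [20] proved such a bound for regular expressions describing all permutations. Cseresnyes and Seiwert [8] gave a short proof of it with their *log-product bound*, which builds on [14, 23]. They follow the child of larger degree through the syntax tree, write the expression as a union of few products with logarithmically many factors, and count the words in each product.

**Strengths and limitations.** The circuit bound does not see space. The formula bounds forbid any reuse of computed values, whereas a program with few registers may reuse a value exponentially often. Monotone computations of bounded width have been studied [3, 10], but we know of no bound above $2^n n^{O(1)}$ for the TSP in polynomial space. The lower bounds in [1, 2, 9] concern only the set-system scheme.

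**Our contribution.** We apply the log-product idea to the *time axis* of a program. We halve time repeatedly and follow the half in which more of the tour is assembled. Every factor found in this way is witnessed by a value held in a register, so it is cheap to specify. Recursive subdivision of time was used by Beame, Beck and Impagliazzo [5] for trade-offs in resolution. Our bound leaves room for a saving of a factor $S$ at each level of the recursion, and our algorithm saves a fixed power of $S$ at each level.

¹ The preprints [1, 2, 9, 17] are cited from memory. None of our proofs depends on them.

## 2. Results

Let $T(n,S)$ be the least number of instructions in a $(\min,+)$ program with $S$ registers that solves the directed TSP on $n$ cities.

**Result 1** (Lower bound, Theorem 5.1). *If $s:=\log(8n^2S)\le n$, then*
$$T(n,S)\ \ge\ \frac{1}{2n}\,2^{\,2n-s\log(n/s)-6s}.$$

In particular, $S=2^{o(n)}$ forces $T\ge 4^{n-o(n)}$. Theorem 5.3 gives the same bound for the symmetric TSP, up to a factor $2^{o(n)}$.

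**Result 2** (Algorithm, Theorem 6.1). *For every integer $1\le d\le n$, the TSP can be solved by a deterministic pure algorithm in space $2^dn^{O(1)}$ and time*
$$n^{O(1)}\,2^{\,2n-\gamma d\log(n/d)+O(d)},\qquad\text{where }\gamma:=\log(4/3)>0.415 .$$

Together, these results give
$$T(n,S)=4^n\big/S^{\,\Theta(\log(n/\log S))}$$
from polynomial space up to space $2^{\delta n}$ (Corollary 6.3). Table 1 lists the main cases.

| space | earlier lower bound | earlier upper bound | optimal time |
|---|---|---|---|
| $n^c$, $c$ large | $2^nn^{\Theta(1)}$ | $4^nn^{O(\log n)}$ | $4^nn^{-\Theta(c\log n)}$ |
| $2^{o(n)}$ | $2^nn^{\Theta(1)}$ | $4^{n+o(n)}$ | $4^{n-o(n)}$ |
| $2^{\varepsilon n}$, $\varepsilon$ small | $2^nn^{\Theta(1)}$ | $2^{(2-\Theta(\varepsilon))n}$ | $2^{(2-\Theta(\varepsilon\log(1/\varepsilon)))n}$ |

*Table 1: Time of pure algorithms for the directed TSP.*

Result 2 is an algorithm in the ordinary sense. Result 1 is restricted to pure algorithms, so Woeginger's question remains open for unrestricted ones.

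### 2.1. Organization

Section 3 introduces programs and parse trees. Section 4 proves the log-product bound for small space, and Section 5 applies it. Section 6 presents the algorithm. Section 7 lists open problems.

## 3. Preliminaries

Logarithms are to base 2, and $[n]=\{1,\dots,n\}$ with $n\ge3$. For the binary entropy function $H$ we use two standard estimates:
$$\binom{N}{pN}\ge \frac{2^{NH(p)}}{N+1}\qquad\text{and}\qquad H(p)\ge 4p(1-p).\tag{1}$$
The second holds because, with $u=1-2p$, we have $1-H(p)=\frac1{\ln 2}\sum_{k\ge1}\frac{u^{2k}}{2k(2k-1)}\le u^2$.

### 3.1. Programs

A *program* with $S$ registers over a semiring is a sequence of instructions, numbered $1,\dots,T$. Each instruction writes to one register. The value written is a variable, a constant, or the sum or product of the contents of two previously written registers. The *operands* of an instruction are the instructions that last wrote to the registers it reads. The value of instruction $T$ is the output.

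An instruction $g$ is *stored at time $c$* if $g\le c$ and its register is not overwritten in steps $g+1,\dots,c$. At most $S$ instructions are stored at any time.

In a $(\min,+)$ program, the semiring sum is $\min$, the semiring product is $+$, and constants lie in $\mathbb R_{\ge0}\cup\{\infty\}$. There is one variable for each arc of the complete digraph on $[n]$. In the symmetric case there is one variable for each edge of $K_n$. A *tour* is the arc set (or edge set) of a Hamiltonian cycle. The program *solves the TSP* if it outputs the minimum weight of a tour for all nonnegative weights.

### 3.2. Parse trees

A *parse tree* is a tree whose nodes are labelled by instructions, with the root labelled $T$. A sum has one child, labelled by one of its operands. A product has two children, labelled by its two operands. Leaves are labelled by instructions that load a variable or a constant other than the semiring zero (here $\infty$).

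The *term* of a node is the multiset of variables at the leaves below it, and its *degree* is the size of this multiset. The *terms of the program* are the terms of the roots of its parse trees. We write $+$ for the union of multisets.

The next lemma is a version of the lower-envelope argument of [15].

**Lemma 3.1.** *Let a $(\min,+)$ program solve the directed or the symmetric TSP.*

*(a) All its terms have degree at least $n$, and its terms of degree $n$ are exactly the tours.*

*(b) Suppose that the same instruction labels a node with term $X$ in a parse tree of a tour $X+Y$, and a node with term $X'$ in a parse tree of a tour $X'+Y'$. Then $X'+Y$ is a tour.*

*Proof.* (a) The output is the minimum, over all parse trees, of the weight of the term plus a finite constant. Multiply all weights by $\lambda$, divide the output by $\lambda$, and let $\lambda\to\infty$. This shows that the minimum weight of a term always equals the minimum weight of a tour.

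Taking all weights equal to 1 shows that every term has degree at least $n$. Taking weight 0 on the variables of a term and 1 elsewhere shows that the term contains a tour. Hence every term of degree $n$ is a tour.

Conversely, give weight 1 to the variables of a given tour and weight $n+1$ to all others. Some term has weight $n$. It has degree $n$ and uses only variables of the given tour, so it equals that tour.

(b) Exchanging the two subtrees shows that $X'+Y$ and $X+Y'$ are terms of the program. Their degrees add up to $2n$, so both are tours by (a). ∎

A directed tour is the set of arcs $(i,\pi(i))$ of a cyclic permutation $\pi$. Consider a parse tree whose variable leaves correspond bijectively to the arcs of a permutation $\pi$. The *type* of a node $v$ is the pair $(A_v,B_v)$, where $A_v$ is the set of tails and $B_v$ the set of heads of the arcs below $v$. Thus $\pi(A_v)=B_v$.

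**Definition 3.1.** A program *covers* a set $\mathcal P$ of permutations of $[n]$ *with $M$ types* if one can choose such a parse tree for each $\pi\in\mathcal P$ so that, over all chosen trees, the nodes labelled by any one instruction have at most $M$ different types.

## 4. The log-product bound for small space

The argument has three steps.

- Find, for every covered permutation, a log-product that describes it.
- Show that, once a single time step is fixed, each factor of this log-product has only about $S$ possibilities.
- Show that a log-product describes so few permutations that these possibilities can be paid for.

### 4.1. Log-products

**Definition 4.1.** Let $1\le s\le n$, and let $(A_1,B_1),\dots,(A_q,B_q)$ be pairs of subsets of $[n]$. Put $Q_0=[n]$. Let $Q_i$ be the larger of the two sets $Q_{i-1}\cap A_i$ and $Q_{i-1}\setminus A_i$ (the first in case of a tie), and let $F_i$ be the other one. The sequence is an *$s$-log-product of length $q$* if
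$$|F_i|\ge s\ \text{ for all } i\in[q],\qquad\text{and}\qquad |Q_q|<3s .$$
It *describes* all permutations $\pi$ with $\pi(A_i)=B_i$ for every $i$.

As in [8], a factor $F_i$ is split off at each step and the larger part is split further.

**Lemma 4.1** (Decomposition). *Let a program with $T\ge2$ instructions and $S$ registers cover $\mathcal P$ with $M$ types. Let $1\le s\le n$ and $K:=MS\lceil\log T\rceil$. Then there are sets $\mathcal K_1,\dots,\mathcal K_T$, each containing at most $K$ types, with the following property. Every $\pi\in\mathcal P$ is described by an $s$-log-product whose pairs all lie in a single set $\mathcal K_t$.*

*Proof.* Bisect time as follows. Start with the window $[0,T]$, and divide each window $[a,b]$ with $b-a\ge2$ at its midpoint $c=\lfloor(a+b)/2\rfloor$ into $[a,c]$ and $[c,b]$. For $t\in[T]$, the way down to $[t-1,t]$ uses at most $\lceil\log T\rceil$ midpoints. Let $\mathcal K_t$ consist of the types of all instructions stored at one of these midpoints. Then $|\mathcal K_t|\le K$.

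Fix $\pi\in\mathcal P$ and its parse tree, and let $\tau(v)$ be the label of node $v$. Call $v$ *alive at time $c$* if $\tau(v)\le c$, and either $v$ is the root or its parent has a label greater than $c$. In this case, instruction $\tau(v)$ is stored at time $c$.

We maintain a window $[a,b]$ and a set $Q\subseteq[n]$ such that

- (I1) every node $v$ alive at time $a$ satisfies $|Q\cap A_v|<s$;
- (I2) some node $v$ alive at time $b$ satisfies $|Q\setminus A_v|<s$.

We start with $[0,T]$ and $Q=[n]$. No node is alive at time 0, and the root is alive at time $T$, so both conditions hold. While $b-a\ge2$, let $c$ be the midpoint and apply the first rule that fits.

1. Some node $v$ alive at time $c$ has both $|Q\cap A_v|\ge s$ and $|Q\setminus A_v|\ge s$. Record the type of $v$, and replace $Q$ by the larger of these two sets, breaking ties as in Definition 4.1. Keep the window.
2. Some node $v$ alive at time $c$ has $|Q\setminus A_v|<s$. Set $b:=c$.
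3. Otherwise, set $a:=c$.

Rule 1 preserves (I1) and (I2), since both pass to subsets of $Q$. Rule 2 clearly preserves them. If rule 3 applies, then every node alive at time $c$ has $|Q\setminus A_v|\ge s$. Since rule 1 does not fit, every such node has $|Q\cap A_v|<s$, which is (I1).

Each rule shrinks $Q$ or the window, so the process ends with a window $[t-1,t]$. Let $v$ be the node given by (I2). There are three possibilities: $v$ is alive at time $t-1$, or $v$ is a leaf, or $\tau(v)=t$ and its at most two children are alive at time $t-1$. In each case $|Q\cap A_v|<2s$, by (I1) or because a leaf has $|A_v|\le1$. Hence $|Q|<3s$.

The recorded types therefore form an $s$-log-product that describes $\pi$. They were recorded at midpoints on the way down to $[t-1,t]$, so they lie in $\mathcal K_t$. ∎

### 4.2. Counting permutations

**Lemma 4.2.** *An $s$-log-product of length $q$ describes at most $h\cdot\big((n+1)2^{-s}\big)^q$ permutations, where*
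$$h:=n!\cdot 2^{-2n+s\log(n/s)+6s}.$$

*Proof.* Put $N_i=|Q_i|$. The sets $F_1,\dots,F_q,Q_q$ partition $[n]$ and are Boolean combinations of the sets $A_i$. Every described permutation maps each of them onto the same Boolean combination of the sets $B_i$. So the number of described permutations is at most
$$|F_1|!\cdots|F_q|!\,|Q_q|!\ =\ n!\Big/\prod_{i=1}^q\binom{N_{i-1}}{N_i}.\tag{2}$$

Fix $i$, and write $N=N_{i-1}$ and $|F_i|=pN$. Then $p\le1/2$ and $pN\ge s$. We use (1), and then the inequality $\log(1+u)\le2u$ for $u=1-2p\ge0$:
$$\begin{aligned}
NH(p)&\ge 2pN+2pN(1-2p)\ \ge\ 2pN+2s(1-2p)\\
&\ge 2pN+s\log(2-2p)\\
&=2(N_{i-1}-N_i)+s-s\log(N_{i-1}/N_i).
\end{aligned}$$
Summing over $i$ and using (1) again gives
$$\sum_{i=1}^q\log\binom{N_{i-1}}{N_i}\ \ge\ 2(n-N_q)-s\log(n/N_q)+q\big(s-\log(n+1)\big).$$
We have $N_q<3s$. We also have $N_q\ge s$, because $N_q\ge|F_q|$ if $q\ge1$, and $N_0=n$. Substituting into (2) proves the lemma. ∎

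**Theorem 4.3** (Log-product bound for small space). *Let a program with $T\ge2$ instructions and $S$ registers cover $\mathcal P$ with $M$ types. If $\log\big(2(n+1)MS\lceil\log T\rceil\big)\le s\le n$, then*
$$T\ \ge\ \frac{|\mathcal P|}{2\,n!}\cdot2^{\,2n-s\log(n/s)-6s}.$$

*Proof.* For each $t$, at most $K^q$ log-products of length $q$ have all their pairs in $\mathcal K_t$. By assumption, $K(n+1)2^{-s}\le1/2$. Lemmas 4.1 and 4.2 now give $|\mathcal P|\le T\sum_{q\ge0}2^{-q}h=2Th$. ∎

## 5. Applications of the log-product bound

### 5.1. The directed TSP

**Theorem 5.1.** *If $s:=\log(8n^2S)\le n$, then $T(n,S)\ge \frac1{2n}\,2^{\,2n-s\log(n/s)-6s}$.*

*Proof.* Take a program with $S$ registers that solves the TSP. We may assume $T\le4^n$, since otherwise the bound holds. By Lemma 3.1(a), each of the $(n-1)!$ tours has a parse tree.

In Lemma 3.1(b), both $X+Y$ and $X'+Y$ are tours. Hence $X$ and $X'$ have the same tails and the same heads. So the program covers the cyclic permutations with $M=1$ types. Since $2(n+1)S\lceil\log T\rceil\le8n^2S$, Theorem 4.3 applies. ∎

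*Remark 1 (The permanent).* Consider a program over $(\mathbb R_{\ge0},+,\times)$ that computes the permanent. Its terms are exactly the permutations, so the same exchange argument applies. In subexponential space it therefore needs $4^{n-o(n)}$ steps. With subtraction, Ryser's formula needs only $2^nn^{O(1)}$ steps in polynomial space.

### 5.2. The symmetric TSP

Without orientations, an instruction may have many types. We control their number with a theorem of Raz and Spieker. Kluk and Nederlof [17] also used this theorem for lower bounds on pure dynamic programming.

**Theorem 5.2** (Raz and Spieker [21]). *There is $c_0>0$ such that the following holds for all large $k$. Let $\mathcal M$ and $\mathcal M'$ be sets of perfect matchings of $K_{k,k}$ such that every pair in $\mathcal M\times\mathcal M'$ forms a Hamiltonian cycle. Then $|\mathcal M||\mathcal M'|\le (k!)^2\,2^{-c_0k\log\log k}$.*

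This is the rectangle form of their $\Omega(k\log\log k)$ bound on nondeterministic communication. It follows from that bound because relabelling vertices acts transitively on the Hamiltonian pairs. Thus a rectangle containing a fraction $\rho$ of these pairs yields a cover by $O(\rho^{-1}k\log k)$ random relabelled copies.

**Theorem 5.3.** *There is a constant $C$ such that the following holds for large $n$. If $s:=\log S+Cn/\log\log n\le n$, then every $(\min,+)$ program with $S$ registers for the symmetric TSP has at least $\frac1{8n}\,2^{\,2n-s\log(n/s)-6s}$ instructions.*

*Proof.* Again assume $T\le4^n$, and choose a parse tree for each of the $(n-1)!/2$ tours. Consider an instruction $g$ that occurs in these trees. Let $\mathcal X$ be the set of terms of the nodes labelled $g$, and let $\mathcal Y$ be the set of their complements in the respective tours. By Lemma 3.1(b), every pair in $\mathcal X\times\mathcal Y$ forms a tour.

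Consequently, all graphs in $\mathcal X$ have the same degree at each vertex. Let $V_j$ be the set of vertices of degree $j$, and write $|V_1|=2k$. Call $g$ *wide* if $k\ge 10n/(c_0\log\log n)$.

**Claim.** *A wide instruction occurs in at most $n!\,2^{-3n}$ of the chosen trees.*

*Proof of the claim.* Each $X\in\mathcal X$ consists of $k$ disjoint paths with ends in $V_1$ and inner vertex set $V_2$. Their ends define a perfect matching on $V_1$. A given matching arises from at most
$$|V_2|!\binom{|V_2|+k-1}{k-1}\le |V_2|!\,2^{|V_2|+k}$$
such graphs. The same holds for $\mathcal Y$, with $V_0$ in place of $V_2$.

A matching from $\mathcal X$ and a matching from $\mathcal Y$ always form a Hamiltonian cycle on $V_1$. So both cross a common balanced bipartition of $V_1$. Applying Theorem 5.2 to each of the at most $4^k$ bipartitions gives
$$|\mathcal X||\mathcal Y|\le 4^k(k!)^2\,2^{-c_0k\log\log k}\,|V_0|!\,|V_2|!\,2^n\le n!\;2^{\,2n-c_0k\log\log k}.$$
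For large $n$ we have $\log\log k\ge\frac12\log\log n$, and hence $c_0k\log\log k\ge5n$. This proves the claim.

By the claim, at most $n!/2^n\le(n-1)!/4$ of the trees contain a wide instruction. Orient each remaining tour arbitrarily. This gives a set $\mathcal P$ of at least $(n-1)!/4$ permutations.

Consider a node labelled by an instruction that is not wide. Its type is determined by specifying which vertices of $V_1$ are tails. So the program covers $\mathcal P$ with $M=2^{O(n/\log\log n)}$ types, and Theorem 4.3 applies if $C$ is large enough. ∎

## 6. A matching upper bound

**Theorem 6.1.** *For every integer $1\le d\le n$, the TSP is solved by a $(\min,+)$ program with $O(2^dn^2\log n)$ registers and*
$$n^{O(1)}\,2^{\,2n-\gamma d\log(n/d)+O(d)}$$
*instructions, where $\gamma=\log(4/3)$. A deterministic algorithm can generate and execute this program within the same time and space, up to polynomial factors.*

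The algorithm performs divide-and-conquer on up to $2^d$ subproblems at once. Passing tables through a recursion is the idea behind the reachability algorithm of Barnes, Buss, Ruzzo and Schieber [4]. Here the tables are indexed by subsets, and the difficulty is to keep them small at every level.

Let $z_1,\dots,z_n$ be elements of a semiring, not necessarily commutative. For a nonempty set $X\subseteq[n]$ of size $N$, let $\Pi(X)$ be the sum of the products $z_{i_1}\cdots z_{i_N}$ over all orderings of $X$. For $N\ge2$,
$$\Pi(X)=\sum_{Y\subseteq X,\ |Y|=\lfloor N/2\rfloor}\Pi(Y)\,\Pi(X\setminus Y).\tag{3}$$

For the TSP, let $z_i$ be the $n\times n$ matrix over $(\min,+)$ whose $i$-th row holds the weights of the arcs leaving $i$. All other entries, including the diagonal, are $\infty$. Entry $(1,1)$ of $\Pi([n])$ is then the minimum weight of a tour.

### 6.1. Batches

A *batch* $\mathcal U$ of size $N$ is a family of $N$ disjoint subsets of $[n]$, called *units*. Each unit is a singleton or a pair, and at most $d$ units are pairs. A *transversal* of $\mathcal U$ consists of one element from each unit. The *table* of $\mathcal U$ lists $\Pi(X)$ for its at most $2^d$ transversals $X$.

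A *split* of $\mathcal U$ is a subfamily $\mathcal L\subseteq\mathcal U$ of $\lfloor N/2\rfloor$ units. For a transversal $X$, put $X_{\mathcal L}=X\cap\bigcup\mathcal L$. As $\mathcal L$ ranges over all splits, $X_{\mathcal L}$ ranges exactly once over the sets $Y$ in (3).

The next lemma groups the splits into classes, each of which can be handled with two smaller tables.

**Lemma 6.2.** *Let $\mathcal U$ be a batch of size $N\ge11d$. Its splits can be partitioned into at most $4\cdot2^N(3/4)^d$ classes, each of size at most $2^d$, with the following property. For each class there are batches $\mathcal U'$ and $\mathcal U''$, of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$, such that $X_{\mathcal L}$ is a transversal of $\mathcal U'$ and $X\setminus X_{\mathcal L}$ is a transversal of $\mathcal U''$. This holds for every $\mathcal L$ in the class and every transversal $X$ of $\mathcal U$.*

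*Proof.* Let $p\le d$ be the number of pairs in $\mathcal U$. There are at least $10d$ singletons. Fix an ordered list of $5d$ disjoint *couples*, each consisting of two singletons.

Given a split $\mathcal L$, let $j$ be the number of pairs in $\mathcal L$, and put
$$f=d-\max(j,p-j)\ge0 .$$
A couple is *separated* if exactly one of its singletons lies in $\mathcal L$. *Select* the first $f$ separated couples, or all of them if there are fewer than $f$.

Swapping the two singletons of a selected couple changes neither $|\mathcal L|$, nor $j$, nor the set of separated couples. So these swaps partition the splits into classes. A class with $g\le f$ selected couples has exactly $2^g$ members.

Let $\mathcal U'$ consist of the units of $\mathcal L$ outside the selected couples, together with one new pair for each selected couple. Define $\mathcal U''$ in the same way from $\mathcal U\setminus\mathcal L$. Both depend only on the class, and both have the required sizes. They contain $j+g\le d$ and $p-j+g\le d$ pairs, respectively. Since $X_{\mathcal L}$ contains exactly one element of each selected couple, the claim about transversals holds.

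It remains to count the classes. Fix which pairs belong to $\mathcal L$; this determines $j$ and $f$. There are at most $2^{N-p}$ choices for the singletons, so at most $2^{N-p-f}$ classes have $g=f$.

For a uniformly random set of singletons, the number $Z$ of separated couples is binomial with parameters $5d$ and $1/2$. Markov's inequality gives
$$\Pr[Z<f]\le 3^d\,\mathbb E\big[3^{-Z}\big]=\big(3\cdot(2/3)^5\big)^d\le2^{-d}\le 2^{-f}.$$
So at most $2^{N-p-f}$ further classes have $g<f$. The total number of classes is therefore at most
$$\sum_{j=0}^p\binom pj2^{\,N-p-d+1+\max(j,p-j)}\ \le\ 2^{\,N-p-d+1}\cdot2\cdot3^p\ \le\ 4\cdot2^N(3/4)^d .\qquad ∎$$

### 6.2. The algorithm

*Proof of Theorem 6.1.* We compute the table of a batch of size $N$ recursively.

If $N<11d$, we evaluate each entry separately by recursion on (3). This takes $2^d\cdot2^{O(N)}\le2^{cd}$ semiring operations for some constant $c\ge2$. It needs $O(\log n)$ registers besides the table.

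If $N\ge11d$, we initialize the table with the semiring zero and go through the classes of Lemma 6.2. For each class, we compute the tables of $\mathcal U'$ and $\mathcal U''$. Then, for every transversal $X$ and every split $\mathcal L$ in the class, we add $\Pi(X_{\mathcal L})\,\Pi(X\setminus X_{\mathcal L})$ to the entry of $X$. This takes at most $2\cdot4^d$ operations, after which the two smaller tables are discarded. The result is correct by (3).

The batch of $n$ singletons yields $\Pi([n])$. The recursion has depth $O(\log n)$ and keeps at most three tables per level. So $O(2^d\log n)$ registers suffice.

To bound the time, put $G(N)=2^{cd}$ for $N<11d$, and
$$G(N)=20\cdot2^N(3/4)^d\,G(\lceil N/2\rceil)\qquad\text{for }N\ge11d .$$
The function $G$ is nondecreasing and at least $4^d$. By induction, a batch of size $N\ge 11d$ costs at most
$$4\cdot2^N(3/4)^d\big(2G(\lceil N/2\rceil)+2\cdot4^d\big)+2^d\ \le\ G(N)$$
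operations.

Let $k$ be the least integer $k\ge0$ with $\lceil n/2^k\rceil<11d$. Then $\log(n/(11d))<k\le\lceil\log n\rceil$, and $\sum_{i<k}\lceil n/2^i\rceil\le2n+k$. Hence
$$G(n)\le 20^k\,2^{2n+k}\,(3/4)^{dk}\,2^{cd}\le n^{O(1)}\,2^{\,2n-\gamma d\log(n/d)+O(d)}.$$
Each matrix occupies $n^2$ registers, and each matrix operation takes $O(n^3)$ instructions. This proves the bounds for the program.

To generate the program, enumerate all splits of a batch and process a class when its lexicographically first member appears. This needs polynomial extra space and time $2^Nn^{O(1)}$ per call. Since $(3/4)^dG(\lceil N/2\rceil)\ge1$, the recurrence absorbs this cost up to a polynomial factor. ∎

**Corollary 6.3.** *There are constants $c_1,\delta>0$ such that, for large $n$ and $n^{c_1}\le S\le2^{\delta n}$,*
$$T(n,S)=4^n\big/S^{\,\Theta(\log(n/\log S))}.$$
*Moreover, for fixed $0<\varepsilon<1$ and $n\to\infty$,*
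$$2-\varepsilon\log\tfrac1\varepsilon-6\varepsilon-o(1)\ \le\ \frac{\log T(n,2^{\varepsilon n})}{n}\ \le\ 2-\gamma\,\varepsilon\log\tfrac1\varepsilon+O(\varepsilon)+o(1).$$
*The second statement also holds for the symmetric TSP.*

*Proof.* For the first statement, apply Theorem 5.1, where $\log S\le s\le2\log S$, and Theorem 6.1 with $d=\lfloor\frac12\log S\rfloor$. If $\delta$ is small and $c_1$ is large, the term $\gamma d\log(n/d)$ dominates the error terms $O(d)$ and $O(\log n)$.

For the second statement, apply Theorems 5.1 and 5.3, and Theorem 6.1 with $d=\lfloor\varepsilon n-3\log n\rfloor$. ∎

*Remark 2 (Comparison with set systems).* Consider an algorithm that uses plain divide-and-conquer down to subproblems of size $m=n/2^i$, for a fixed $i$. This produces $4^{n-m-o(n)}$ subproblems. Suppose that each is solved by dynamic programming over set systems with at most $S$ sets of each cardinality.

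An ordering handled by such a system passes through members of sizes $m/4$, $m/2$ and $3m/4$. So one system handles at most $S^3((m/4)!)^4$ orderings, and at least $4^{m-o(m)}/S^3$ systems are needed. The total time is at least $4^{n-o(n)}/S^3$. For all sufficiently small $\varepsilon$ and $S=2^{\varepsilon n}$, Theorem 6.1 is exponentially faster than every algorithm of this form.

## 7. Conclusion

Bisecting time turns the log-product bound for expressions into a bound for programs with few registers. For the TSP, it shows that no pure algorithm improves the base 4 in subexponential space. Space $S$ can save at most a factor of about $S$ on each of roughly $\log(n/\log S)$ levels of recursion. Our algorithm saves a factor of about $S^{0.415}$ on each of them.

### 7.1. Open problems

The two constants in Corollary 6.3 differ.

**Problem 1.** Determine the coefficient of $\varepsilon\log(1/\varepsilon)$ in the optimal exponent. We have placed it between $\log(4/3)$ and 1.

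Our bounds are designed for small $\varepsilon$, but batches can also be combined with set systems.

**Problem 2.** Determine the least product $ST$ that a pure algorithm for the TSP can achieve.

The exchange argument of Lemma 3.1 uses that the program has only two operations.

**Problem 3.** Does the bound $4^{n-o(n)}$ for subexponential space still hold when $\max$ is allowed as a third operation?
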